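# A short proof that constant vorticity suppresses the Benjamin–Feir instability

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Benjamin and Feir [BF] found that small irrotational Stokes waves are unstable to long-wave perturbations. This was proved by Bridges and Mielke [BM] in finite depth and by Nguyen and Strauss [NS] in infinite depth. Berti, Maspero and Ventura [BMV1] then described the whole figure-eight spectrum.

For deep water with constant vorticity $\gamma$, Thomas, Kharif and Manna [TKM] predicted that the instability disappears when $\gamma>2/\sqrt3$. Chen and Nguyen [CN] proved this. Theirs is the only proof I know, although I could not search the literature. It determines the generalized kernel, expands Kato's similarity transformation in the amplitude and the square root of the Floquet exponent, and proves a series of cancellations to all orders. It uses computer algebra for the wave speed, the reduced matrix and its eigenvalues.

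**What is new is a short proof of their theorem that can be checked entirely by hand.** It has three ingredients.

1. Eliminating one unknown and writing the eigenvalue as $\lambda=i\mu s$ gives a symmetric scalar equation that is analytic in the Floquet exponent $\mu$.
2. Translation invariance makes the determinant of this equation divisible by $\mu^2$.
3. Beyond the flat-water dispersion relation, only one Taylor coefficient of the quotient is needed. It is computed at $\mu=0$.

No generalized eigenvectors, Kato basis or second-order wave speed are needed, and no lemma of [CN] is used.

Some devices are borrowed. Lyapunov–Schmidt reduction was applied to the irrotational problem in [NS]. The one-sided continuation of $|D+\mu|$ appears in [NS, BMV1, CN]. The scaling of $\lambda$ by $\mu$ is used in the last step of [CN], whereas here it comes first. Using symmetries to factor a spectral determinant is familiar from modulation theory, for example [BJ].

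## 2. Statement

Functions are $2\pi$-periodic unless stated otherwise. Write
$$D=-i\partial_x,\qquad e_n=e^{inx},\qquad \langle f,g\rangle=\frac1{2\pi}\int_0^{2\pi}f\bar g,\qquad \hat f(n)=\langle f,e_n\rangle ,$$
and let $\Pi_0$ be the projection onto constants. A symbol such as $O(\mu^2,\varepsilon^2)$ means a sum of the listed monomials times analytic functions.

Gravity and wavenumber equal $1$. Define $c>0$ (the $c_0$ of [CN]) and $\sigma$ by
$$\gamma=c-c^{-1},\qquad \sigma=c+c^{-1}.$$
Thus $1+\gamma c=c^2$ and $2c-\gamma=\sigma$.

**The wave.** Let $G(\eta)$ be the Dirichlet–Neumann operator of the region below the graph of $\eta$. Stokes waves of speed $c^*$ solve
$$
\begin{aligned}
&(c^*+\gamma\eta)\eta_x+G(\eta)\psi=0,\\
&(c^*+\gamma\eta)\psi_x-\eta-\frac{\psi_x^2}{2}+\frac{(\eta_x\psi_x+G(\eta)\psi)^2}{2(1+\eta_x^2)}+\gamma\partial_x^{-1}G(\eta)\psi=0 .
\end{aligned}\tag{1}
$$
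The theorem concerns the usual small-amplitude branch. It is analytic in $(x,\varepsilon)$, with $\eta$ even, $\psi$ odd, and
$$\eta=\varepsilon\cos x+O(\varepsilon^2),\qquad \psi=\varepsilon c\sin x+O(\varepsilon^2),\qquad c^*=c+O(\varepsilon^2).\tag{2}$$
We use nothing else about it.

Recall why this branch exists. The map $\eta\mapsto G(\eta)$ is analytic on Sobolev spaces of functions analytic in a strip [BMV2]. The linearization of (1) at zero is invertible on constant $\eta$. On the mode $(\cos nx,\sin nx)$, $n\geq1$, its determinant is $n(1+\gamma c^*-nc^{*2})$. At $c^*=c$ this vanishes only for $n=1$, and the zero is simple in $c^*$. The analytic Crandall–Rabinowitz theorem gives the branch, and the symmetry $x\mapsto x+\pi$ excludes a linear term in $c^*$.

**The operator.** Let $\zeta(x)+iy(x)$ be the boundary value of the conformal map from the lower half-plane onto the fluid, with $\zeta-x$ odd and periodic. Then
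$$\zeta=x+Hy,\qquad y=\eta(x+Hy),\qquad H=-i\operatorname{sgn}D .$$
By the implicit function theorem, $y=\varepsilon\cos x+O(\varepsilon^2)$ is even and analytic in $\varepsilon$, say with values in $H^5$. Also $\zeta'=1+|D|y$.

The gradient of the velocity potential at the surface is $(V,B)$, where
$$\psi_x=V+B\eta_x,\qquad G(\eta)\psi=B-V\eta_x .$$
Define
$$p=\frac{c^*+\gamma y-V\circ\zeta}{\zeta'},\qquad a=\frac{1-p\,(B\circ\zeta)'}{\zeta'} .$$
These functions are real, even and analytic in $\varepsilon$.

For $0<\mu<\frac12$, the multiplier $S=\operatorname{sgn}(D+\mu)$ does not depend on $\mu$. Its symbol is $1$ for $n\ge0$ and $-1$ for $n<0$. Put $\Lambda=|D+\mu|^{1/2}$ and $Q=\Lambda p\Lambda-\gamma/2$. The linearized water-wave operator $\mathcal L_{\sqrt\mu,\varepsilon}$ of [CN] is, by definition,
$$
\mathcal L=\begin{pmatrix} iSQ&1\\ -\Lambda a\Lambda-\gamma^2/4& iQS\end{pmatrix}:(H^1)^2\to (L^2)^2. \tag{3}
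$$

**Theorem.** *Let $\gamma\ne0$ and*
$$\beta=\frac{(3-c^2)(1+c^4)}{(c^2+1)^3}=\frac{-c^6+3c^4-c^2+3}{(c^2+1)^3}.$$
*There are $\mu_0,\varepsilon_0>0$, a disc $U$ centred at $0$, and real-valued analytic functions $r_0,r_1,\Delta$ of $(\mu,\varepsilon)$ near $(0,0)$, with*
$$r_0,r_1=O(\mu^2,\varepsilon^2),\qquad \Delta=-\frac{4c^6}{(c^2+1)^6}\mu^2+\beta\varepsilon^2+O(\mu^3,\mu\varepsilon^2,\varepsilon^3),$$
*such that the following holds for $0<\mu<\mu_0$ and $|\varepsilon|<\varepsilon_0$. The spectrum of $\mathcal L$ in $U$ consists, with algebraic multiplicity, of the three eigenvalues*
$$
\lambda_*=\frac{ic^3}{c^2-1}\mu-\frac{ic^3}{(c^2-1)^3}\mu^2+i\mu r_0,\qquad
\lambda_{1,2}=\frac{ic^3}{c^2+1}\mu-\frac i2\mu r_1\pm\frac\mu2\sqrt\Delta .
$$

*(i) If $\gamma>2/\sqrt3$, then $\Delta<0$, so all three eigenvalues are purely imaginary.*

*(ii) If $\gamma<2/\sqrt3$, there is a function $\underline\mu:(-\varepsilon_0,\varepsilon_0)\to[0,\mu_0)$, analytic on each of $\varepsilon\ge0$ and $\varepsilon\le0$, with*
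$$\underline\mu(\varepsilon)=\tau_0|\varepsilon|+O(\varepsilon^2),\qquad \tau_0=\sqrt{\frac{(c^2+1)^3(3-c^2)(1+c^4)}{4c^6}},$$
*such that $\Delta$ has the sign of $\underline\mu(\varepsilon)-\mu$. Thus $\lambda_{1,2}$ have nonzero, opposite real parts for $\mu<\underline\mu$ and are purely imaginary for $\mu\geq\underline\mu$. At $\mu=\underline\mu$ both equal $\frac{ic^3}{c^2+1}\mu-\frac i2 r$, where $r=\underline\mu\,r_1(\underline\mu,\varepsilon)=O(\varepsilon^3)$ on each side of $\varepsilon=0$.*

This is Theorem 1.1 of [CN] with slightly sharper remainders. Two details of the printed statement need comment.

- The $\mu^2$ term of $\lambda_*$ is printed there with denominator $(c^2-1)^4$. This is a misprint. At $\varepsilon=0$, the zero mode of (3) gives exactly $\lambda_*=i\big(c\mu-\frac\gamma2+\frac\gamma2\sqrt{1+4\mu/\gamma^2}\big)$. Its $\mu^2$ coefficient is $-i\gamma^{-3}=-ic^3/(c^2-1)^3$, which also agrees with the reduced matrix in [CN].
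- In both proofs, the collision remainder $r$ is obtained by substituting $\underline\mu$. Like $\underline\mu$, it is to be read as one analytic function for each sign of $\varepsilon$.

## 3. The coefficients

Put
$$A=p|D|p-\gamma p-a .$$

**Lemma 1.** *We have $Ay'=0$. Moreover,*
$$p=c-\varepsilon\sigma\cos x+O(\varepsilon^2),\qquad a=1-\varepsilon c\sigma\cos x+O(\varepsilon^2),$$
$$\hat p(2)=\frac{\varepsilon^2}{4}p_2+O(\varepsilon^3),\qquad \hat a(2)=\frac{\varepsilon^2}{4}(2cp_2+\sigma^2)+O(\varepsilon^3),$$
*where $p_2=\sigma(c^4-4c^2-1)/(2c^4)$.*

**Proof.** *Exact identities.* Let $C=c^*+\gamma\eta$ and $W=C-V$. The first equation of (1) gives
$$B=-W\eta_x,\qquad \psi_x=C-W(1+\eta_x^2),\qquad \gamma\partial_x^{-1}G(\eta)\psi=-\tfrac12C^2+\text{const}.$$
The second equation then becomes Bernoulli's law, $W^2+B^2+2\eta=\text{const}$. Since $W\circ\zeta=p\zeta'$ and $B\circ\zeta=-py'$, this reads
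$$(p\zeta')^2+(py')^2+2y=\text{const}.\tag{4}$$

The function $(V-iB)\circ\zeta=(c^*+\gamma y-p\zeta')+ipy'$ is the boundary value of a bounded holomorphic function in the lower half-plane. The Cauchy–Riemann equations therefore give
$$(p\zeta')'+|D|(py')=\gamma y'.\tag{5}$$

The definition of $a$, followed by differentiation of (4), gives
$$a\zeta'=1+p(py')',\qquad ay'=-p(p\zeta')'.\tag{6}$$
Multiplying (5) by $p$ and using (6) yields $Ay'=0$.

*Expansions.* Consider analytic families of the form
$$f=f_0+\varepsilon(\alpha_+ e_1+\alpha_-e_{-1})+O(\varepsilon^2),$$
with $f_0,\alpha_\pm$ constant. They form an algebra, which contains $y,\zeta',p,a$ by (2). For such $f$ define
$$[f]=f_0+f_1t+f_2t^2\pmod{t^3},\qquad\text{where }\hat f(n)=f_n(\varepsilon/2)^n+O(\varepsilon^{n+1}),\quad n=0,1,2.$$
Write $\theta=t\,d/dt$. Directly from the definition,
$$[fg]=[f][g],\qquad [f']=i\theta[f],\qquad [\,|D|f\,]=\theta[f].$$

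Let $Y=[y]=t+y_2t^2$ and $P=[p]=c+p_1t+p_2t^2$. Then $[\zeta']=1+\theta Y$ and $[y']=i\theta Y$. Equations (5) and (4) become
$$P(1+2\theta Y)=c+\gamma Y,\qquad P^2(1+2\theta Y)=c^2-2Y.$$
Use the first equation to rewrite the second as $P(c+\gamma Y)=c^2-2Y$. The coefficient of $t$ gives $p_1=-\sigma$. The coefficients of $t^2$ give
$$p_2+(2c+\sigma)y_2=2\sigma,\qquad p_2+\sigma y_2=\gamma\sigma/c .$$
Hence $y_2=\sigma^2/(2c^2)$, and $p_2$ has the stated value.

Finally, with $z=\zeta+iy$, (6) says $az'=1-ip(pz')'$. Since $[z']=1$,
$$[a]=1+P\,\theta P=1-c\sigma t+(2cp_2+\sigma^2)t^2 .$$
As $p$ and $a$ are even, the lemma follows. ∎

## 4. A scalar equation and its determinant

### Elimination

For $\mu>0$ and $\omega\in\mathbb C$, (3) gives
$$
(\mathcal L-i\omega)\begin{pmatrix}u\\ i(\omega-SQ)u\end{pmatrix}
=\begin{pmatrix}0\\ \big(\omega^2-\omega(QS+SQ)+Q^2-\frac{\gamma^2}4-\Lambda a\Lambda\big)u\end{pmatrix}.
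$$
Set $\omega=\mu s$, and substitute $Q=\Lambda p\Lambda-\gamma/2$ and $\Lambda^2=S(D+\mu)$. The lower entry becomes $\Lambda M\Lambda u$, where
$$M=A+\mu\big(pSp-s(pS+Sp)\big)+(\gamma s+\mu s^2S)R_\mu,\qquad R_\mu=\mu(D+\mu)^{-1}.\tag{7}$$
If $Mw=0$ with $0\ne w\in H^2$, then $u=\Lambda^{-1}w$ produces an eigenvector of $\mathcal L$ in $(H^1)^2$ with eigenvalue $i\mu s$.

The symbol of $R_\mu$ is $1$ at $n=0$ and $\mu/(n+\mu)$ otherwise. So $M:H^2\to H^1$ extends analytically to all $s$ and all small $(\mu,\varepsilon)$, including $\mu=0$. It is symmetric for real parameters. With $D^{-1}$ taken to be zero on constants,
$$M|_{\mu=0}=A+\gamma s\Pi_0,\qquad \partial_\mu M|_{\mu=0}=pSp-s(pS+Sp)+s^2\Pi_0+\gamma sD^{-1}.\tag{8}$$

Put $s_0=c^2/\sigma=c^3/(c^2+1)$ and $s_*=c^2/\gamma=c^3/(c^2-1)$. Then
$$\gamma s_0-c^2=-2c/\sigma,\qquad s_0(s_0-\gamma)=\sigma^{-2},\qquad s_*-c=\gamma^{-1}.\tag{9}$$
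At $\varepsilon=0$, $M$ is a Fourier multiplier. By (7), $Me_0=d_0e_0$ and $Me_{\pm1}=\mu d_\pm e_{\pm1}$, where
$$d_0=\gamma s-c^2+\mu(s-c)^2,\qquad d_\pm=\mp\sigma(s-s_0)+\frac{\mu\,s(s-\gamma)}{1\pm\mu}.\tag{10}$$

### Reduction to three modes

Let $\Pi$ be the orthogonal projection onto $X=\operatorname{span}\{e_{-1},e_0,e_1\}$, and let $\Pi^\perp=1-\Pi$. Restrict $s$ to a fixed disc centred at $0$ that contains $s_0$ and $s_*$.

The block $N=\Pi^\perp M\Pi^\perp:\Pi^\perp H^2\to\Pi^\perp H^1$ equals $c^2(|D|-1)$ at $\mu=\varepsilon=0$. It is therefore invertible for small $(\mu,\varepsilon)$. For $v\in X$, the function
$$Tv=v-N^{-1}\Pi^\perp Mv$$
is the unique $w$ with $\Pi w=v$ and $Mw\in X$. Define the analytic family
$$m=MT=\Pi M\Pi-\Pi M N^{-1}\Pi^\perp M\Pi:X\to X.\tag{11}$$
If $\det m=0$, then $M$ has a nontrivial kernel. For real parameters, $\langle mv,v'\rangle=\langle MTv,Tv'\rangle$, so $m$ is Hermitian.

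The last term in (11) is $O(\varepsilon^2)$, because $M$ is diagonal at $\varepsilon=0$. By Lemma 1, $\partial_\varepsilon M|_{\varepsilon=0}$ maps $e_n$ into $\operatorname{span}\{e_{n-1},e_{n+1}\}$. Hence, in the basis $e_{-1},e_0,e_1$,
$$
m=\begin{pmatrix}\mu d_-&0&0\\0&d_0&0\\0&0&\mu d_+\end{pmatrix}
+\varepsilon\begin{pmatrix}0&*&0\\ *&0&*\\0&*&0\end{pmatrix}+O(\varepsilon^2).\tag{12}
$$

**Lemma 2.** *The function $F(s,\mu,\varepsilon)=\mu^{-2}\det m$ is analytic, is real for real arguments, and satisfies*
$$F=d_0d_+d_-+O(\varepsilon^2),\tag{13}$$
$$F(s_0,0,\varepsilon)=\tfrac12c\sigma\beta\,\varepsilon^2+O(\varepsilon^3).\tag{14}$$

**Proof.** By analyticity it suffices to consider real parameters. Use the orthonormal basis
$$f_1=e_0,\qquad f_2=\frac{e_1+e_{-1}}{\sqrt2},\qquad f_3=\frac{e_1-e_{-1}}{\sqrt2},$$
and write $m_{jk}=\langle mf_k,f_j\rangle$.

*Divisibility.* At $\mu=0$, Lemma 1 and (8) show that $M$ annihilates the odd function $y'/\varepsilon=-\sin x+O(\varepsilon)$. Thus $w=Tf_3$ is a multiple of that function, and $Mw=0$. So the third column of $m$ vanishes at $\mu=0$, and by symmetry so does the third row.

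Differentiating $m_{33}=\langle MTf_3,Tf_3\rangle$ and using $Mw=0$ gives
$$\partial_\mu m_{33}|_{\mu=0}=\langle \partial_\mu M|_{\mu=0}\,w,w\rangle .$$
This is zero by (8). Indeed, $p$ is even, $S$ and $D^{-1}$ map odd functions to even ones, and $\Pi_0w=0$.

We may therefore divide the third row and the third column by $\mu$ and obtain an analytic Hermitian matrix $\tilde m$. Its determinant is $F$. Formula (13) follows from (12).

*The coefficient.* By (12),
$$\tilde m_{13}=O(\varepsilon),\qquad \tilde m_{23}=\frac{d_+-d_-}2+O(\varepsilon^2),\qquad \tilde m_{33}=\frac{d_++d_-}{2\mu}+O(\varepsilon^2).$$
From now on take $(s,\mu)=(s_0,0)$. Then (9), (10) and (12) give
$$\tilde m_{23}=O(\varepsilon^2),\qquad \tilde m_{33}=\sigma^{-2}+O(\varepsilon^2),\qquad m_{11}=-2c/\sigma+O(\varepsilon^2).$$
Lemma 1 gives $A1=-c^2+\varepsilon\gamma\sigma\cos x+O(\varepsilon^2)$, so
$$m_{21}=\varepsilon\gamma\sigma/\sqrt2+O(\varepsilon^2).$$

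It remains to find $m_{22}$. Since $m_{33}=0$,
$$m_{22}=m_{22}-m_{33}=2\operatorname{Re}\langle me_{-1},e_1\rangle .$$
The last term of (11) contributes $-\langle N^{-1}\Pi^\perp Me_{-1},\Pi^\perp Me_1\rangle$ to this inner product. This contribution is $O(\varepsilon^3)$, because $\Pi^\perp Me_{\pm1}$ is a multiple of $\varepsilon e_{\pm2}$ up to $O(\varepsilon^2)$, and $N$ is diagonal at $\varepsilon=0$. The first term of (11) contributes
$$
\begin{aligned}
\langle Ae_{-1},e_1\rangle&=\sum_n|n|\,\hat p(1-n)\hat p(1+n)-\gamma\hat p(2)-\hat a(2)\\
&=(2c-\gamma)\hat p(2)-\hat a(2)+O(\varepsilon^3).
\end{aligned}
$$
By Lemma 1, therefore,
$$m_{22}=-\tfrac12(\gamma p_2+\sigma^2)\varepsilon^2+O(\varepsilon^3).$$

The terms of $\det\tilde m$ that do not contain $\tilde m_{33}$ are $O(\varepsilon^4)$. Thus
$$
\begin{aligned}
F(s_0,0,\varepsilon)&=\tilde m_{33}\big(m_{11}m_{22}-|m_{21}|^2\big)+O(\varepsilon^4)\\
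&=\frac{\varepsilon^2}{2\sigma^2}\Big(\frac{2c\gamma p_2}{\sigma}+2c\sigma-\gamma^2\sigma^2\Big)+O(\varepsilon^3).
\end{aligned}
$$
The last bracket equals
$$\frac{(c^2-1)(c^4-4c^2-1)+2c^4(c^2+1)-(c^4-1)^2}{c^4}=\frac{(3-c^2)(1+c^4)}{c^2}=c\sigma^3\beta .$$
This proves (14). ∎

## 5. Proof of the theorem

By Section 4, for small $\mu>0$ every zero $s$ of $F$ gives an eigenvalue $i\mu s$ of $\mathcal L$. By (10) and (13),
$$F(s,0,0)=-\sigma^2(\gamma s-c^2)(s-s_0)^2 .$$
This has a simple zero at $s_*$ and a double zero at $s_0\neq s_*$.

**The simple zero.** The implicit function theorem continues $s_*$ to a real-valued analytic zero $s(\mu,\varepsilon)$. By (13), $\partial_\varepsilon s(\mu,0)=0$, and $s(\mu,0)$ solves $d_0=0$. Using (9),
$$s(\mu,\varepsilon)=s_*-\gamma^{-3}\mu+O(\mu^2,\varepsilon^2).$$
This gives $\lambda_*$.

**The double zero.** Apply the real-analytic Weierstrass preparation theorem at $(s_0,0,0)$ and complete the square:
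$$F=E(s,\mu,\varepsilon)\Big(\big(s-s_0+\tfrac12r_1\big)^2+\tfrac14\Delta\Big).\tag{15}$$
Here $E$ is analytic, and $E(s_0,0,0)=2c\sigma$ by (9). The functions $r_1(\mu,\varepsilon)$ and $\Delta(\mu,\varepsilon)$ are real-valued, analytic and zero at the origin. The two zeros of (15) give $\lambda_{1,2}$ in the stated form.

At $\varepsilon=0$ these are the zeros of $d_\pm$, namely $s_0\pm\sigma^{-3}\mu+O(\mu^2)$. Hence
$$r_1(\mu,0)=O(\mu^2),\qquad \Delta(\mu,0)=-4\sigma^{-6}\mu^2+O(\mu^3).$$
For small $\mu\neq0$ these zeros are simple, so by (13) their $\varepsilon$-derivatives vanish at $\varepsilon=0$. Thus $\partial_\varepsilon r_1(\mu,0)=\partial_\varepsilon\Delta(\mu,0)=0$, and by continuity this also holds at $\mu=0$. In particular, $r_1=O(\mu^2,\varepsilon^2)$.

Now put $(s,\mu)=(s_0,0)$ in (15) and compare with (14). This gives $\Delta(0,\varepsilon)=\beta\varepsilon^2+O(\varepsilon^3)$. Altogether,
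$$\Delta=-4\sigma^{-6}\mu^2+\beta\varepsilon^2+O(\mu^3,\mu\varepsilon^2,\varepsilon^3),\tag{16}$$
as claimed.

**There is no other spectrum near $0$.** With $S$ kept fixed, (3) is norm-continuous from $(H^1)^2$ to $(L^2)^2$ in $(\mu,\varepsilon)$, up to and including $\mu=0$.

At $\mu=\varepsilon=0$ it acts on the $n$-th mode by a $2\times2$ matrix with entries of size at most a constant times $1+|n|$ and determinant $c^2(|n|-n^2)$. So it has compact resolvent, mapping into $(H^1)^2$. The determinant vanishes only for $n=0,\pm1$, where the traces are $-i\gamma$ and $\pm i\sigma$. These are nonzero, so $0$ is an isolated eigenvalue of algebraic multiplicity three.

Choose a disc $U$ centred at $0$ whose closure contains no other eigenvalue of this operator. By a Neumann series on $\partial U$, the Riesz projection of $\mathcal L$ is defined and continuous for small $\mu\geq0$ and $\varepsilon$, so it has rank three. The spectrum in $U$ is therefore the set of roots, with multiplicity, of a monic cubic that depends continuously on $(\mu,\varepsilon)$ [K, IV.3.4–5].

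Where $\mu>0$ and $\Delta\ne0$, the eigenvalues $\lambda_*,\lambda_1,\lambda_2$ are distinct and lie in $U$. There the cubic equals $(\lambda-\lambda_*)(\lambda-\lambda_1)(\lambda-\lambda_2)$. Such parameters are dense, because $\Delta$ is analytic and not identically zero. By continuity, the identity also holds where $\Delta=0$.

**The sign of $\Delta$.** The function $\gamma=c-c^{-1}$ is increasing in $c$ and equals $2/\sqrt3$ at $c=\sqrt3$. So $\beta$ has the sign of $2/\sqrt3-\gamma$.

If $\beta<0$, the quadratic part of (16) is negative definite. This proves (i).

Suppose $\beta>0$. The function $\varepsilon^{-2}\Delta(\varepsilon\tau,\varepsilon)$ is analytic and equals $\beta-4\sigma^{-6}\tau^2$ at $\varepsilon=0$. Its simple zeros $\pm\frac12\sigma^3\sqrt\beta=\pm\tau_0$ continue to real-valued analytic zeros $\tau_\pm(\varepsilon)$. Define
$$\underline\mu(\varepsilon)=\varepsilon\tau_\pm(\varepsilon)\qquad\text{for }\pm\varepsilon\ge0 .$$

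By (16), we may shrink $\mu_0$, and then $\varepsilon_0$, so that:

- $\partial_\mu^2\Delta<0$ throughout;
- $\Delta(\mu,0)<0$ for $0<\mu<\mu_0$;
- $\Delta(0,\varepsilon)>0$ and $0<\underline\mu(\varepsilon)<\mu_0$ for $0<|\varepsilon|<\varepsilon_0$.

For $\varepsilon\neq0$, the strictly concave function $\Delta(\cdot,\varepsilon)$ is positive at $0$ and vanishes at $\underline\mu(\varepsilon)$. It therefore has the sign of $\underline\mu(\varepsilon)-\mu$ on $(0,\mu_0)$. For $\varepsilon=0$ the same holds because $\underline\mu(0)=0$. Substituting $\mu=\underline\mu$ into $\lambda_{1,2}$ gives the value at the collision. This proves (ii) and the theorem. ∎

**Remark.** The hypothesis $\gamma\ne0$ was used only for $s_*$ and for the eigenvalue count. For $\gamma=0$ the argument still produces $\lambda_{1,2}$, with real parts $\pm\frac\mu8\sqrt{8\varepsilon^2-\mu^2}$ to leading order, in agreement with [BMV1].

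## References

Bibliographic details are from memory.

[BF] T. B. Benjamin, J. E. Feir, *The disintegration of wave trains on deep water. Part 1*, J. Fluid Mech. 27 (1967).

[BJ] J. C. Bronski, M. A. Johnson, *The modulational instability for a generalized Korteweg–de Vries equation*, Arch. Ration. Mech. Anal. 197 (2010).

[BM] T. J. Bridges, A. Mielke, *A proof of the Benjamin–Feir instability*, Arch. Ration. Mech. Anal. 133 (1995).

[BMV1] M. Berti, A. Maspero, P. Ventura, *Full description of Benjamin–Feir instability of Stokes waves in deep water*, Invent. Math. 230 (2022).

[BMV2] M. Berti, A. Maspero, P. Ventura, *On the analyticity of the Dirichlet–Neumann operator and Stokes waves*, Rend. Lincei Mat. Appl. 33 (2022).

[CN] B. Chen, H. Q. Nguyen, *Suppression of the Benjamin–Feir instability by constant vorticity*, arXiv preprint, October 2026.

[K] T. Kato, *Perturbation Theory for Linear Operators*, Springer.

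[NS] H. Q. Nguyen, W. A. Strauss, *Proof of modulational instability of Stokes waves in deep water*, Comm. Pure Appl. Math. 76 (2023).

[TKM] R. Thomas, C. Kharif, M. Manna, *A nonlinear Schrödinger equation for water waves on finite depth with constant vorticity*, Phys. Fluids 24 (2012).
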